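\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\px}{\partial_x}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Knudsen layers for long-range interactions]{Knudsen layers of the non-cutoff Boltzmann and Landau equations with in-flow boundary condition in half-space}
\author{Claude}
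\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nonlinear steady half-space problem near a Maxwellian for long-range interactions, including all inverse power laws without angular cutoff and the Landau equation with Coulomb potential. At every Mach number, the small in-flow data that generate a Knudsen layer form an analytic manifold of codimension $0$, $1$, $4$ or $5$. The layer is locally unique, decays at a stretched exponential rate, and is nonnegative if its data are. The estimates are uniform as the Mach number decreases to zero, which gives the steady weak evaporation flows. Space decay is obtained by giving up velocity weight. The nonlinearity is controlled by a fractional estimate in the normal variable that holds up to the boundary.
\end{abstract}

\keywords{Boltzmann equation without cutoff, Landau equation, Knudsen boundary layer, Milne problem, evaporation}
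\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Results}

\subsection{Introduction}
Within a few mean free paths of a wall, a gas is governed by a steady kinetic equation on a half-line. The solvability conditions of this Knudsen layer problem supply the boundary conditions of fluid dynamics, such as the laws of slip, evaporation and condensation; see \cite{Sone,BGS}.

For hard spheres, the linear problem was solved by Bardos-Caflisch-Nicolaenko \cite{BCN} and Coron-Golse-Sulem \cite{CGS}; an abstract version is given in \cite{Bernhoff}. Ukai-Yang-Yu \cite{UYY} constructed nonlinear layers when the far-field Mach number differs from $0,\pm1$, and Golse \cite{Golse} treated these three values. Weak evaporation and condensation were studied by Liu-Yu \cite{LY} and Bernhoff-Golse \cite{BG}. For cutoff hard and soft potentials we refer to \cite{CLY,WYY}, and to Jiang-Luo-Wu-Yang \cite{JLWY}, who cover the full range of cutoff kernels and all Mach numbers. For cutoff soft potentials with specular reflection, Ouyang-Wang \cite{OW} obtained linear layers with any polynomial decay. Their idea, which is our starting point, is to propagate velocity weights first and then to exchange them for space decay.

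These nonlinear results all rely on the angular cutoff, which fails for every inverse power potential. Long-range interactions have been studied in bounded domains, see for instance \cite{Deng,OuWu}. The closest work is that of Kim-Seo \cite{KS}, who construct unique nonnegative steady states of the Coulomb Landau equation in bounded domains. There no far-field condition or solvability condition occurs. We know of no earlier construction of nonlinear Knudsen layers for the non-cutoff Boltzmann equation or the Landau equation. The purpose of this paper is to give one, for both equations and all Mach numbers.

\smallskip

We study
\begin{equation}\label{1.1}
\begin{cases}
\xi_1\px F=Q(F,F),\quad x>0,\ \xi\in\R^3,\\
F(0,\xi)|_{\xi_1>0}=F_b(\xi),\\
F(x,\xi)\to\mu(\xi_1-u,\xi_2,\xi_3)\quad\text{as }x\to\infty,
\end{cases}
\end{equation}
where $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $u\in\R$. Any far-field Maxwellian can be brought to this form by scaling and a tangential shift. The operator $Q$ is one of the following.

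\smallskip
\noindent{\it The Boltzmann operator without cutoff.} With $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$,
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B\,(F_*'G'-F_*G)\,d\sigma dv_*,\qquad B=|v-v_*|^\gamma b(\cos\theta).
\]
Here $\theta$ is the angle between $\sigma$ and $v-v_*$, and $b$ is supported in $\theta\le\frac\pi2$. On that range $\theta^{2+2s}b(\cos\theta)$ lies between two positive constants and has a limit at $0$. We assume
\[
0<s<1,\qquad \max\{-3,-\tfrac32-2s\}<\gamma\le1 .
\]
All inverse power laws, for which $\gamma=1-4s$, are included.

\smallskip
\noindent{\it The Landau operator.} With $\Phi(z)=|z|^\gamma(|z|^2I-z\otimes z)$ and $-3\le\gamma\le1$,
\[
Q(F,G)=\nabla\cdot\big\{(\Phi*F)\nabla G-(\operatorname{div}\Phi*F)\,G\big\}.
\]
In this case we put $s=1$. The Coulomb potential is $\gamma=-3$.

\smallskip
In both cases we set
\[
\kappa=\gamma+2s>-\tfrac32,\qquad \nu=\lv^\kappa,\qquad
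\vartheta=\begin{cases}\frac2{3-\kappa},&\kappa<1,\\ 1,&\kappa\ge1.\end{cases}
\]

\subsection{Perturbation framework}
Let $v=\xi-(u,0,0)$, $a=a(v)=v_1+u$, $F=\mu+\sm f$ and $F_b=\mu+\sm f_b$. Define
\[
\Gamma(f,g)=\mu^{-\frac12}Q(\sm f,\sm g),\quad \FL_1g=-\Gamma(\sm,g),\quad \FL g=\FL_1g-\Gamma(g,\sm).
\]
Then \eqref{1.1} becomes
\begin{equation}\label{1.2}
a\px f+\FL f=\Gamma(f,f),\qquad f(0)|_{a>0}=f_b,\qquad \lim_{x\to\infty}\int|a|f(x)^2dv=0 .
\end{equation}

The dissipation space $V$ is the completion of $C_c^\infty(\R^3)$ in the following norm. In the Boltzmann case \cite{GS}, with $\mathsf d(v,z)^2=|v-z|^2+\frac14(|v|^2-|z|^2)^2$,
\[
|g|_V^2=\int\nu g^2dv+\iint_{\mathsf d(v,z)\le1}(\lv\la z\ra)^{\frac{\kappa+1}2}\frac{(g(v)-g(z))^2}{\mathsf d(v,z)^{3+2s}}\,dvdz .
\]
In the Landau case \cite{Guo}, with $|\eta|_v^2=\lv^\gamma(|\eta|^2+|v\times\eta|^2)$,
\[
|g|_V^2=\int\big(\nu g^2+|\nabla g|_v^2\big)dv .
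\]
By a {\it solution} of \eqref{1.2} we mean a function $f\in L^\infty(\R_+;L^2_v)\cap L^2_{\rm loc}([0,\infty);V)$ that satisfies the equation in distributions, together with the two other conditions. Its traces exist by Lemma \ref{trace}, applied after a cutoff in $(x,v)$.

Let $\FP$ be the $L^2_v$ projection onto $\cN=\ker\FL=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sm$, and let $g^\perp=g-\FP g$. There is an orthonormal basis $e_1,\dots,e_5$ of $\cN$, independent of $u$, with
\[
\la ae_i,e_j\ra=\lambda_j\delta_{ij},\qquad (\lambda_j)=(u+c_*,u,u,u,u-c_*),\qquad c_*=\sqrt{5/3},
\]
see \cite{CGS}. We distinguish four regimes and fix a space $\cN_\sharp\subset\cN$ in each:
\begin{equation}\label{1.3}
\begin{array}{c|c|c}
\text{range of }u&\cN_\sharp&n=\dim\cN_\sharp\\ \hline
(-\infty,-c_*)&\{0\}&0\\
{[-c_*,0)}&\operatorname{span}\{e_1\}&1\\
{[0,c_*)}&\operatorname{span}\{1,v_2,v_3,|v|^2\}\sm&4\\
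{[c_*,\infty)}&\cN&5
\end{array}
\end{equation}
In every case
\begin{equation}\label{1.4}
n=\#\{j:\lambda_j\ge0\},\qquad \la a\phi,\phi\ra\ge0\quad\text{for all }\phi\in\cN_\sharp .
\end{equation}

For $0<q\le\frac1{32}$, the boundary data are taken in the Hilbert space $\cB$ with norm $\|\varphi\|_\cB=|e^{2q|v|^2}\varphi|_V$. It contains every $\varphi$ with $|\varphi|+|\nabla\varphi|\lesssim e^{-3q|v|^2}$, and in particular $\cN$. We use the velocity weights
\[
w_\tau(v)=(1+q\lv)\,e^{\tau|v|^2},\qquad \tau\in\{0,q\}.
\]

\subsection{Knudsen layers}

\begin{theorem}\label{main}
Let $U$ be a compact interval inside one of the ranges in \eqref{1.3}. Put $m=1$ if $U$ contains one of $0,\pm c_*$, and $m=0$ otherwise. For every sufficiently small $q>0$ there are $\ve_0,\ve_1,c,C>0$ with the following property. For each $u\in U$ there is an analytic map
\[
\Psi_u:\{\varphi\in\cB:\|\varphi\|_\cB<\ve_0\}\to\cN_\sharp
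\]
such that, for all $\varphi$ in this ball:

\smallskip
\noindent{\rm(i)} Problem \eqref{1.2} with $f_b=\varphi+\Psi_u(\varphi)$ has a solution $f\in C([0,\infty);L^2_v)$, and
\begin{equation}\label{1.5}
\|\Psi_u(\varphi)\|+\|w_qf\|_{L^2(\R_+;V)}+\sup_{x\ge0}e^{cx^\vartheta}\big\|e^{\frac q4|v|^2}f(x)\big\|_{L^2_v}\le C\|\varphi\|_\cB .
\end{equation}
This solution satisfies
\begin{equation}\label{1.6}
\sup_{x\ge0}\,(1+x)^m\|f(x)\|_{L^2_v}\le\ve_1 .
\end{equation}

\noindent{\rm(ii)} If $\tilde\phi\in\cN_\sharp$, and $\tilde f$ is a solution with $f_b=\varphi+\tilde\phi$ that satisfies \eqref{1.6}, then $\tilde\phi=\Psi_u(\varphi)$ and $\tilde f=f$.

\noindent{\rm(iii)} If $\mu+\sm f_b\ge0$ on $\{a>0\}$, then $\mu+\sm f\ge0$.

\smallskip
In particular, for $\|f_b\|_\cB<\ve_0$, problem \eqref{1.2} has a solution in the class \eqref{1.6} if and only if $\Psi_u(f_b)=0$. These data form an analytic submanifold of $\cB$ of codimension $n$.
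\end{theorem}

Since the constants are uniform on $U=[0,1]$, we can treat evaporation from a plane surface with no normal motion, for which
\begin{equation}\label{1.7}
F_b(\xi)=\frac{\rho_w}{(2\pi T_w)^{3/2}}\exp\Big\{-\frac{|\xi-(0,b_w)|^2}{2T_w}\Big\},\qquad b_w\in\R^2 .
\end{equation}

\begin{theorem}\label{evap}
There are $u_*,\ve_*>0$ such that, for each $0\le u\le u_*$, exactly one triple $(\rho_w,b_w,T_w)$ within distance $\ve_*$ of $(1,0,1)$ makes \eqref{1.1}, \eqref{1.7} solvable in the class \eqref{1.6} with $m=1$. The solution $F$ is unique in this class and nonnegative, and \eqref{1.5} holds with right-hand side $Cu$. Moreover,
\[
b_w=0,\qquad \rho_w=1+k_1u+o(u),\qquad T_w=1+k_2u+o(u)\qquad\text{as }u\downarrow0 .
\]
Here $(k_1,k_2)$ is the only pair for which $v_1\px f+\FL f=0$ has a solution in $L^2(\R_+;V)$ with in-flow data $\{k_1+\frac{k_2}2(|v|^2-3)-v_1\}\sm$.
\end{theorem}

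\begin{remark}
The decay rate is $e^{-c\sqrt x}$ for the Coulomb Landau equation and $e^{-cx^{1/(1+s)}}$ for inverse power laws. Formally setting $s=0$ in $\vartheta$ gives the cutoff exponent $\frac2{3-\gamma}$ of \cite{CLY,JLWY}. We do not prove that $\vartheta$ is optimal.
\end{remark}

\begin{remark}
No uniformity is claimed as $u$ increases to $0$ or $\pm c_*$. Thus Theorem \ref{main} applies to each $u<0$, but we do not obtain the counterpart of Theorem \ref{evap} for weak condensation.
\end{remark}

Let us describe the two main points of the proof. The first is space decay. For all physical long-range potentials $\kappa<1$, so the dissipation does not control the flux $\int|a|f^2dv$ that a weight in $x$ produces. Following \cite{OW}, we prove an energy estimate without space weight, recover the degenerate fluid modes by integrating from infinity, propagate a velocity weight, and then spend that weight on decay in $x$. A Gaussian weight gives a stretched exponential, as it does for time decay in \cite{Caflisch,SG}.

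The second point is the nonlinearity. The $L^\infty$ estimate along characteristics used in \cite{OW,JLWY} needs the cutoff. Here $\Gamma(f,\cdot)$ has the same order as $\FL$, the energy estimate does not bound $f$ in $L^\infty_xL^2_v$, and the equation cannot be differentiated in $x$ up to the grazing set. We use instead that $f(x+r)-f(x)$ solves the same type of problem. For zero in-flow data, its boundary value is $f(r)$ on $\{a>0\}$. For the principal part of $\FL$ we prove
\[
\int_{a>0}af(r)^2dv\lesssim r^{2\alpha}\qquad\text{for some }\alpha>\frac1{2(1+2s)},
\]
by comparison with solutions for which $x=0$ is an interior point. This gives $\alpha$ derivatives in $x$. Hypoellipticity adds $\frac s{1+2s}$, and the total exceeds $\frac12$, which closes a contraction argument. Comparison across an in-flow boundary is also used for second-order equations in \cite{Silvestre,KS}. The H\"older splitting in $x$ in \eqref{4.3} has a counterpart in \cite{KS}.

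\smallskip
Section \ref{s2} contains the estimates in the velocity variable. The linear half-space problem is solved in Section \ref{s3}. Theorems \ref{main} and \ref{evap} are proved in Section \ref{s4}.

\medskip
\noindent{\bf Notations.} We write $\lv=(1+|v|^2)^{1/2}$ and $g_\pm=\max\{\pm g,0\}$. The norm of $L^2_v$ is $\|\cdot\|$, and $\la\cdot,\cdot\ra$ is its inner product or the pairing of $V'$ with $V$. We abbreviate $L^p(\R_+;V)$ to $L^pV$, and similarly for $V'$ and $L^2_v$. Constants in $\lesssim$ and $\simeq$ may depend on $Q$ and $U$, but not on $u\in U$. From Theorem \ref{linear} on they may also depend on $q$, except in Sections \ref{s3.1} and \ref{s3.2}. We fix
\begin{equation}\label{1.8}
\beta=\frac s{1+2s}\le\frac13,\qquad \alpha=\frac12-\frac{5\beta}6,\qquad \frac1p=\frac12-\beta .
\end{equation}

\section{Some Estimates for Long-Range Collision Operators}\label{s2}

\subsection{Preliminaries}
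We use the following known facts. The operator $\FL$ is symmetric, $\FP\Gamma(g,g)=0$, and
\begin{gather}
\la\FL g,g\ra\simeq|g^\perp|_V^2,\qquad \|\lv^{\gamma/2}g\|_{H^s}\lesssim|g|_V,\label{2.1}\\
|\Gamma(f,g)|_{V'}\lesssim\|f\|\,|g|_V .\label{2.2}
\end{gather}
In the Boltzmann case we also have
\begin{equation}\label{2.3}
\iiint B\mu_*(g'-g)^2\,d\sigma dv_*dv\lesssim|g|_V^2 .
\end{equation}
For the Boltzmann operator, \eqref{2.1} and \eqref{2.3} are in \cite{GS,AMUXY1}, and \eqref{2.2} is \cite[Theorem 1.2]{AMUXY2}; see also \cite[Theorem 2.1]{GS}. The norms used in these papers are equivalent, as each is equivalent to $(\la\FL g,g\ra+\|\FP g\|^2)^{1/2}$. For the Landau operator, \eqref{2.1} is in \cite{Guo}, and \eqref{2.2} is contained in the proof of Proposition \ref{weights}.

Since $\kappa>-2$, \eqref{2.1} and Rellich's theorem show that
\begin{equation}\label{2.4}
g\mapsto\lv^{-1}g\quad\text{is compact from $V$ to $L^2_v$.}
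\end{equation}

We add some elementary remarks on the Boltzmann case. A $\mathsf d$-ball with center $v$ and radius $t\lesssim1$ has volume $\simeq t^3/\lv$. Hence replacing $\mathsf d\le1$ by $\mathsf d\le C$ gives an equivalent norm, and dilations by factors in $[\frac12,2]$ are uniformly bounded on $V$. In particular \eqref{2.3} also holds with $\sqrt{\mu_*}$ in place of $\mu_*$.

Write $z=|v-v_*|$. Then $|v'-v|=|v_*'-v_*|\le z\theta$ and $|v-v_*'|\simeq z$. For fixed $\delta>0$, $k>-3$ and all $d>0$,
\begin{equation}\label{2.5}
\begin{split}
&\iint B\min\{1,z\theta/d\}^2\,(\mu_*^\delta+\mu_*'^{\,\delta})\,d\sigma dv_*\lesssim\nu\, d^{-2s},\\
&\iint b\,\theta^{1+s}z^k\,(\mu_*^\delta+\mu_*'^{\,\delta})\,d\sigma dv_*\lesssim\lv^k .
\end{split}
\end{equation}
For the terms with $\mu_*$, integrate first in $\sigma$. The other terms reduce to these by the change of variables $v_*\mapsto v_*'$ of \cite{ADVW}, which has Jacobian $\simeq1$ and halves $\theta$.

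The principal part of $\FL$ will be
\[
A=\FL_1+\lv^{-2}.
\]

\begin{lemma}\label{mult}
The operator $A:V\to V'$ is symmetric and $\la Ag,g\ra\simeq|g|_V^2$. Let $d:\R^3\to(0,1]$ be Lipschitz and let $\chi$ be smooth, with $|\nabla d|+|\chi|+d|\nabla\chi|\lesssim1$. Then, for $g\in C_c^\infty$,
\begin{equation}\label{2.6}
|\chi g|_V^2\lesssim|g|_V^2+\int\nu d^{-2s}g^2dv,\qquad \la Ag,\chi^2g\ra\ge-C\int\nu d^{-2s}g^2dv .
\end{equation}
\end{lemma}

\begin{proof}
Put $D[G,g]=G_*'g'-G_*g$. In the two cases we have, respectively,
\begin{equation}\label{2.7}
\begin{split}
\la\FL_1g,h\ra&=\frac12\iiint B\,D[\sm,g]\,D[\sm,h],\\
\la\FL_1g,h\ra&=\int(\Phi*\mu)(\nabla g+\tfrac v2g)\cdot(\nabla h+\tfrac v2h).
\end{split}
\end{equation}
The usual symmetrized formula for $\FL$ and the inequality $|X+Y|^2\le2|X|^2+2|Y|^2$ give $\la\FL g,g\ra\le2\la\FL_1g,g\ra$. Also $|\FP g|_V\lesssim\|\lv^{-1}g\|$. The first claim now follows from \eqref{2.1} and \eqref{2.2}.

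In the Boltzmann case let $J(v)=\iint B\mu_*(\chi'-\chi)^2d\sigma dv_*$. The hypotheses imply $|\chi'-\chi|\lesssim\min\{1,|v'-v|/d(v)\}$, so $J\lesssim\nu d^{-2s}$ by \eqref{2.5}. We have
\begin{align*}
D[\sm,\chi g]&=\chi'D[\sm,g]+\sqrt{\mu_*}\,g\,(\chi'-\chi),\\
D[\sm,g]\,D[\sm,\chi^2g]&=D[\sm,\chi g]^2-\sqrt{\mu_*\mu_*'}\,gg'(\chi'-\chi)^2 .
\end{align*}
By Cauchy-Schwarz and the pre-post collisional symmetry, the integral of the last term against $B$ is at most $\int Jg^2$ in modulus. This proves \eqref{2.6}. In the Landau case the same computation applies with $J=(\Phi*\mu)\nabla\chi\cdot\nabla\chi\lesssim\nu d^{-2}$.
\end{proof}

Taking $d=1$, we see that smooth bounded functions with bounded gradient are multipliers on $V$ and $V'$. This applies to $1/w_\tau$, uniformly in $q$. It also applies to the cutoffs $\zeta_R=\zeta(v/R)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$ and $\zeta=1$ near $0$. By density, $\zeta_R\to I$ strongly on $V$ and on $V'$.

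\subsection{Estimates with velocity weights}

\begin{proposition}\label{weights}
For $\tau\in\{0,q\}$, uniformly in $q$,
\begin{gather}
|w_\tau\Gamma(f,g)|_{V'}\lesssim\|e^{\tau|v|^2}f\|\,|w_\tau g|_V,\label{2.8}\\
|w_\tau\FL_1(g/w_\tau)-\FL_1g|_{V'}\lesssim q^s|g|_V .\label{2.9}
\end{gather}
\end{proposition}

\begin{proof}
By density we may work with smooth, rapidly decaying functions.

\smallskip
\noindent{\it Step 1. The Landau operator.} Write $\nabla\log(w_\tau/\sm)=k(v)v$, so that $|k-\frac12|\le3q$. With $\bar\Phi=\Phi*(\sm f)$ and $\bar b=\operatorname{div}\Phi*(\sm f)$,
\[
\la w_\tau\Gamma(f,g/w_\tau),h\ra=-\int\big\{\bar\Phi(\nabla g-kvg)-\bar bg\big\}\cdot(\nabla h+kvh)\,dv .
\]
Since $\Phi(y)\eta\cdot\eta=|y|^\gamma|y\times\eta|^2$ and $\Phi\in L^2_{\rm loc}$, we have $|\bar\Phi\eta\cdot\eta'|\lesssim\|f\||\eta|_v|\eta'|_v$. Also $|v|_v^2\le\nu$.

The part of $\bar b$ that comes from $|v-v_*|\ge1$ is $O(\lv^{\gamma+1}\|f\|)$, and $\lv^{\gamma+1}|\eta|\le\nu^{1/2}|\eta|_v$. The remaining part, multiplied by any power of $\lv$, has $L^3$ norm $O(\|f\|)$, because $|y|^{-2}\in L^{6/5}_{\rm loc}$. It is paired with $\lv^{\gamma/2}g\in H^1\subset L^6$. This proves \eqref{2.8}. Taking $f=\sm$ and subtracting the same formula with $k=\frac12$ gives \eqref{2.9}.

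\smallskip
\noindent{\it Step 2. The Gaussian factor for the Boltzmann operator.} Let $G=\mu^{1/4}e^{-\tau|v|^2/2}$. Conservation of energy gives
\[
\Gamma_\tau(f,g):=e^{\tau|v|^2}\Gamma(e^{-\tau|v|^2}f,e^{-\tau|v|^2}g)=\iint BG_*^2(f_*'g'-f_*g)\,d\sigma dv_* .
\]
Up to a constant factor, this is $\Gamma$ conjugated by the dilation of ratio $\sqrt{1+4\tau}$. So $\Gamma_\tau$ satisfies \eqref{2.2}. In the same way, by \eqref{2.7},
\[
\la\FL_1(e^{-\tau|v|^2}g),e^{\tau|v|^2}h\ra=\frac12\iiint B\,D[\sm e^{\tau|v|^2},g]\,D[\sm e^{-\tau|v|^2},h].
\]
If $|H|+|\nabla H|\le\mu^{1/4}$, then $D[H,g]=H_*'(g'-g)+(H_*'-H_*)g$ together with \eqref{2.3} and \eqref{2.5} gives $\iiint BD[H,g]^2\lesssim|g|_V^2$. We apply this to multiples of $\sm$ and of $q^{-1}\sm(e^{\pm\tau|v|^2}-1)$, and obtain
\begin{equation}\label{2.10}
|\Gamma_\tau(e^{\tau|v|^2}\sm,g)+\FL_1g|_{V'}\lesssim q|g|_V .
\end{equation}

\noindent{\it Step 3. The polynomial factor.} We claim that
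\begin{equation}\label{2.11}
|\lv\Gamma_\tau(f,g)-\Gamma_\tau(f,\lv g)|_{V'}\lesssim\|f\|\,\mathsf n(g),\qquad \mathsf n(g)=|g|_V+\|\nu^{\frac12}\lv^{1-s}g\| .
\end{equation}
Paired with $h$, the commutator equals $\iiint Bf_*g\,(\la v'\ra-\lv)\,G_*'^2h'$, as a principal value in $\sigma$. We split it into $I_1+I_2+I_3$ according to
\[
G_*'^2h'=G_*'^2(h'-h)+(G_*'^2-G_*^2)h+G_*^2h .
\]
Put $k=\kappa+1-s>-\frac32$. Hardy's inequality and \eqref{2.1} give
\begin{equation}\label{2.12}
\sup_{v_*}\int z^{-2s}\lv^\gamma g^2dv\lesssim|g|_V^2 .
\end{equation}

For $I_1$, note that $\int BG_*'^2|v'-v|^2d\sigma\lesssim\lv^{\gamma+2}+z^{-2s}\lv^\gamma$, as one sees by separating $z\ge1$ from $z\le1$. Cauchy-Schwarz, \eqref{2.3} and \eqref{2.12} yield $|I_1|\lesssim\|f\|\mathsf n(g)|h|_V$.

For $I_2$, use $|G_*'^2-G_*^2|\lesssim(G_*+G_*')(z\theta)^s$. By Cauchy-Schwarz in $(\sigma,v_*)$ and \eqref{2.5},
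\[
|I_2|\lesssim\int|gh|\iint b\,\theta^{1+s}z^k|f_*|(G_*+G_*')\lesssim\|f\|\int\lv^k|gh|\lesssim\|f\|\,\mathsf n(g)|h|_V .
\]

For $I_3$, symmetry about the direction $v-v_*$ gives $|\int b\,(v'-v)d\sigma|\lesssim z$. Every point $y$ of the segment $[v,v']$ satisfies $|y-v_*|\ge z/\sqrt2$, so $|\nabla^2\la y\ra|\lesssim\la y\ra^{-1}\lesssim\la v_*\ra/z$. Taylor's formula gives $|\int b\,(\la v'\ra-\lv)d\sigma|\lesssim z\la v_*\ra$, whence
\[
|I_3|\lesssim\iint G_*|f_*|\,z^{k-s}|gh|\,dv_*dv .
\]
The region $z\ge1$ is bounded like $I_2$. For $z\le1$ we have $G_*\lesssim\lv^{\gamma/2}\nu^{1/2}$, and the contribution is at most a constant times
\[
\Big(\iint f_*^2z^{-2s}\lv^\gamma g^2\Big)^{\frac12}\Big(\iint_{z\le1}z^{2k}\nu h^2\Big)^{\frac12}\lesssim\|f\||g|_V|h|_V .
\]
This proves \eqref{2.11}.

Since $q\lv^{1-s}\le q^sw_0$, it follows that
\[
|w_0\Gamma_\tau(f,g)-\Gamma_\tau(f,w_0g)|_{V'}\lesssim q^s\|f\||w_0g|_V .
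\]
Together with \eqref{2.2} for $\Gamma_\tau$ and with \eqref{2.10}, this gives \eqref{2.8} and \eqref{2.9}.
\end{proof}

By Proposition \ref{weights} we can write
\begin{equation}\label{2.13}
w_\tau\FL w_\tau^{-1}=A+E+K,\qquad \|E\|_{V\to V'}\le Cq^s,\quad |Kg|_{V'}\le Cq^{-1}\|\lv^{-1}g\|,
\end{equation}
where $Kg=-w_\tau\Gamma(g/w_\tau,\sm)-\lv^{-2}g$. The operator $K$ is compact by \eqref{2.4}. From now on $q$ is small. As $\lv^{-2}=o(\nu)$, there is $M=M(q)$ such that
\begin{equation}\label{2.14}
w\FL w^{-1}+M\one_{|v|\le M}\quad\text{is bounded and coercive on $V$ for }w\in\{1,w_0,w_q\}.
\end{equation}

\begin{lemma}\label{sign}
Let $w\in\{1,w_0\}$, $0\le F\in L^2_v$ and $g\in V$. Then $\la w\Gamma(F,g_+/w),g_-\ra\ge0$. In particular $\la Ag_+,g_-\ra\le0$.
\end{lemma}

\begin{proof}
From the definition of the norm, $|g_\pm|_V\le|g|_V$, and $g\mapsto g_\pm$ is continuous on $V$. By \eqref{2.2} and \eqref{2.8} we may therefore assume $F,g\in C_c^\infty$. We may then replace $g_\pm$ by mollifications of $(g_\pm-\ve)_+$, which are nonnegative and have disjoint supports. For such functions the Landau form vanishes, and the Boltzmann form reduces to its gain term.
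\end{proof}

\subsection{Estimates near the grazing set}
A length $r>0$ in $x$ corresponds to a width $\ell_r$ in the normal velocity $a$. Set
\[
\ell_r(v)=(r\nu)^{\frac1{1+2s}},\qquad d_r=\min\{1,\ell_r+|a|\},\qquad W_r=\nu d_r^{-2s}.
\]
Since $\ell_r/r=\nu\ell_r^{-2s}=r^{-2\beta}\nu^{1-2\beta}$, we have
\begin{equation}\label{2.15}
\frac{\ell_r}r\one_{|a|\le\ell_r}\lesssim W_r\le\nu+r^{-2\beta}\nu^{1-2\beta},\qquad r^{-2\beta}\nu^{1-2\beta}\lesssim W_r+\frac{|a|}r .
\end{equation}
Fix a smooth, odd, nondecreasing function $\chi$ with $\chi=1$ on $[1,\infty)$ and $\chi=0$ near $0$. Let $\chi_r=\chi(a/\ell_r)$. Because $|\nabla\ell_r|\lesssim\ell_r$, Lemma \ref{mult} applies with $d=d_r$ to $\chi_r$, $(\chi_r)_+$ and $(\chi_r)_+^2$, uniformly in $r$.

\begin{lemma}\label{graz}
Let $0<r\le R<\infty$ and $g\in V$. Then
\begin{gather}
\int W_rg^2dv\lesssim\Big(\frac Rr\Big)^{\frac{4\beta}3}\Big\{|g|_V^2+\frac1R\int|a|g^2dv\Big\},\label{2.16}\\
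\frac1R\int|a|g^2dv+R^{-2\beta}\int\nu^{1-2\beta}g^2dv\lesssim|g|_V^2+R^{-2}|ag|_{V'}^2 .\label{2.17}
\end{gather}
\end{lemma}

It is essential below that the exponent in \eqref{2.16} is smaller than $2\beta$, the value given by scaling.

\begin{proof}
Using $\zeta_R$ and density, we may assume $g\in C_c^\infty$.

\smallskip
\noindent{\it Step 1.} Let $v_\parallel=(v_2,v_3)$, and let $\bar\nu(v_\parallel)$ be the value of $\nu$ at $a=0$. On the strip $|a|<2$ we have $\nu\simeq\bar\nu$. Denote by $[g](v_\parallel)$ the $H^s$ seminorm of $g(\cdot,v_\parallel)$ on the interval $|a|<2$. We claim that
\begin{equation}\label{2.18}
\int\bar\nu\,[g]^2dv_\parallel\lesssim|g|_V^2 .
\end{equation}
In the Landau case this follows from $|v_\parallel||\eta_1|\le|v\times\eta|+|v_1||\eta|$.

In the Boltzmann case, let $v$ and $\bar v=v+(t,0,0)$ lie in the strip. Then $\mathsf d(v,\bar v)\le(C_0-1)|t|$ for a constant $C_0$. Pairs with $C_0|t|>1$ contribute $O(\int\nu g^2)$. For the others, averaging over the $\mathsf d$-ball with center $v$ and radius $|t|$ gives
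\[
|g(\bar v)-g(v)|^2\lesssim\frac{\lv}{|t|^3}\sum_{y\in\{v,\bar v\}}\int_{\mathsf d(y,y')\le C_0|t|}|g(y)-g(y')|^2dy' .
\]
Multiply by $\nu|t|^{-1-2s}$ and integrate, first in $t$ at fixed $(y,y')$. This produces the kernel $\la y\ra^{\kappa+1}\mathsf d(y,y')^{-3-2s}\one_{\mathsf d\le1}$ and proves \eqref{2.18}.

\smallskip
\noindent{\it Step 2.} Fix $v_\parallel$ and put $\lambda=\min\{1,(R\bar\nu)^{1/(1+2s)}\}$. Then
\begin{equation}\label{2.19}
\bar\nu\lambda^{-2s}\lesssim\nu+|a|/R\qquad\text{for }\lambda\le|a|\le2 .
\end{equation}
Hence $W_r\lesssim\nu+|a|/R$ for $|a|\ge\lambda$. For $|a|<\lambda$ we have $d_r\gtrsim\max\{|a|,(r/R)^{1/(1+2s)}\lambda\}$, so that
\[
W_r\lesssim(R/r)^{\frac{4\beta}3}\,\bar\nu\lambda^{-2s}(\lambda/|a|)^{\frac{2s}3}.
\]
Since $\frac s3<\min\{s,\frac12\}$, the Hardy and Poincar\'e inequalities on $(-2,2)$ give, after scaling,
\[
\int_{|a|<\lambda}(\lambda/|a|)^{\frac{2s}3}g^2da\lesssim\lambda^{2s}[g]^2+\int_{\lambda<|a|<2\lambda}g^2da .
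\]
Now \eqref{2.16} follows from \eqref{2.18} and \eqref{2.19}.

\smallskip
\noindent{\it Step 3.} Let $\mathsf Q$ be the expression in braces in \eqref{2.16}, and take $r=\ve R$. By \eqref{2.6}, \eqref{2.15} and \eqref{2.16},
\[
\frac1R\int|a|g^2\le\frac1R\la ag,\chi_rg\ra+C\ve\int W_rg^2\le\frac{C_\ve}R|ag|_{V'}\mathsf Q^{\frac12}+C\ve^{1-\frac{4\beta}3}\mathsf Q .
\]
For small $\ve$ this gives $\mathsf Q\lesssim|g|_V^2+R^{-2}|ag|_{V'}^2$. The second term in \eqref{2.17} is $O(\mathsf Q)$ by \eqref{2.15} and \eqref{2.16} with $r=R$.
\end{proof}

\section{Existence for the Steady Linear Equation}\label{s3}

We consider the following problem for the pair $(f,\phi)$:
\begin{equation}\label{3.1}
a\px f+\FL f=S,\qquad f(0)|_{a>0}=\varphi+\phi,\qquad \phi\in\cN_\sharp .
\end{equation}
The energy space $\cW$ is defined by
\[
\|f\|_\cW^2=\|f\|_{L^2V}^2+\|a\px f\|_{L^2V'}^2<\infty .
\]
Let $\Delta_rf=f(\cdot+r)-f$. For a Hilbert space $\mathsf H$ we put
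\begin{align*}
\|f\|_{B^\alpha\mathsf H}&=\|f\|_{L^2\mathsf H}+\sup_{r>0}r^{-\alpha}\|\Delta_rf\|_{L^2\mathsf H},\\
\|f\|_{\cW^\alpha}&=\|f\|_{\cW}+\sup_{r>0}r^{-\alpha}\|\Delta_rf\|_{\cW}.
\end{align*}
Finally, with $\omega(x)=\exp\{c_0(1+x)^\vartheta\}$, the spaces $X$ and $Y$ are defined by
\[
\|f\|_X=\|w_qf\|_{\cW^\alpha}+\|\omega f\|_{L^2V},\qquad \|S\|_Y=\|w_qS\|_{B^\alpha V'}+\|(1+x)\omega S\|_{L^2V'} .
\]

\begin{theorem}\label{linear}
Let $U$ and $m$ be as in Theorem \ref{main}. Let $q>0$ be small, and then $c_0>0$ small. Suppose that $u\in U$, $\varphi\in\cB$, $(1+x)^mS\in L^2V'$ and $\FP S=0$. Then \eqref{3.1} has a unique solution $(f,\phi)\in\cW\times\cN_\sharp$. Whenever the right-hand sides are finite,
\begin{align}
\|\phi\|+\|f\|_\cW&\lesssim\|\varphi\|_\cB+\|(1+x)^mS\|_{L^2V'},\label{3.2}\\
\|w_\tau f\|_\cW&\lesssim\|\varphi\|_\cB+\|(1+x)^mS\|_{L^2V'}+\|w_\tau S\|_{L^2V'},\quad\tau\in\{0,q\},\label{3.3}\\
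\|f\|_X&\lesssim\|\varphi\|_\cB+\|S\|_Y .\label{3.4}
\end{align}
\end{theorem}

\begin{remark}
The function $f-\phi$ solves the Milne problem with data $\varphi$ and end state $-\phi$. So Theorem \ref{linear} extends the classification of \cite{CGS} to long-range interactions.
\end{remark}

\subsection{Traces and coercive problems}\label{s3.1}
Trace theorems of the following kind go back to Baouendi-Grisvard \cite{BaGr}; see \cite{NV} for recent results on second-order operators. The gain of $\beta$ derivatives is the usual hypoelliptic one \cite{Bouchut}. We need both in the anisotropic space $V$.

\begin{lemma}\label{trace}
The space $C_c^\infty([0,\infty)\times\R^3)$ is dense in $\cW$. Each $f\in\cW$ is continuous on $[0,\infty)$ with values in $L^2(|a|dv)$ and tends to $0$ there as $x\to\infty$. Moreover,
\begin{gather}
\sup_{x\ge0}\int|a|f(x)^2dv\lesssim\|f\|_\cW^2,\label{3.5}\\
\|\lv^{-1}f\|_{L^pL^2_v}+\sup_{r>0}r^{-\beta}\|\lv^{-1}\Delta_rf\|_{L^2L^2_v}\lesssim\|f\|_\cW .\label{3.6}
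\end{gather}
If $\zeta\ge0$ is a Schwartz function of $v$ and $h=(\zeta+f)_-$, then
\begin{equation}\label{3.7}
\frac12\Big[\int af^2dv\Big]_{x_0}^{x_1}=\int_{x_0}^{x_1}\la a\px f,f\ra dx,\qquad
\frac12\Big[\int ah^2dv\Big]_{x_0}^{x_1}=-\int_{x_0}^{x_1}\la a\px f,h\ra dx .
\end{equation}
\end{lemma}

\begin{proof}
For density, extend $f$ evenly in $x$, multiply by $\zeta_R(v)$, then cut off in $x$ and mollify.

Let $f$ be smooth, compactly supported and evenly extended. Apply \eqref{2.17} to its Fourier transform $\hat f(k)$ in $x$, with $R=1/|k|$. This gives
\[
\|\nu^{\frac12-\beta}f\|_{\dot H^\beta(\R;L^2_v)}\lesssim\|f\|_\cW .
\]
Since $\nu^{\frac12-\beta}\ge\lv^{-1}$, Sobolev's inequality yields \eqref{3.6}. Hardy's inequality in $x$ and \eqref{2.15} yield $\int_0^\infty\int W_xf^2dvdx\lesssim\|f\|_\cW^2$.

As $x\downarrow0$ we have $\chi_x\to\operatorname{sgn}a$. Also $|a\px\chi_x|\lesssim W_x$ by \eqref{2.15}. Hence, by \eqref{2.6},
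\[
\int|a|f(0)^2dv=-\int_0^\infty\Big\{2\la a\px f,\chi_xf\ra+\int a(\px\chi_x)f^2dv\Big\}dx\lesssim\|f\|_\cW^2 .
\]
Translation and density give \eqref{3.5}, the continuity and the limit at infinity.

The identities \eqref{3.7} are clear for smooth $f$. If $f_k\to f$ in $\cW$, then $(\zeta+f_k)_-\to h$ weakly in $L^2(x_0,x_1;V)$ and uniformly in $L^2(|a|dv)$. So they pass to the limit.
\end{proof}

\begin{lemma}\label{coercive}
Let $\cA(x):V\to V'$ be measurable, uniformly bounded and uniformly coercive.

\noindent{\rm(i)} For $S\in L^2V'$ and $\varphi\in L^2(a_+dv)$ there is a unique $f\in\cW$ with $a\px f+\cA f=S$ and $f(0)|_{a>0}=\varphi$. It satisfies $\|f\|_\cW\lesssim\|S\|_{L^2V'}+\|a_+^{1/2}\varphi\|$.

\noindent{\rm(ii)} Assume also that $\la\cA g_+,g_-\ra\le0$ for all $g\in V$. Let $\zeta,f$ be as in Lemma \ref{trace}, $H=\zeta+f$ and $0<R\le\infty$. Suppose that $a\px H+\cA H\ge0$ on $(0,R)$, that $H(0)\ge0$ for $a>0$ and, if $R<\infty$, that $H(R)\ge0$ for $a<0$. Then $H\ge0$ on $(0,R)$.
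\end{lemma}

\begin{proof}
(i) The estimate and uniqueness follow from \eqref{3.7}. For test functions $h\in\cW$ with $h(0)|_{a<0}=0$, set
\[
\mathcal E(f,h)=\int_0^\infty\{\la\cA f,h\ra-\la a\px h,f\ra\}dx .
\]
Then $\mathcal E(h,h)\gtrsim\|h\|_{L^2V}^2+\|a_+^{1/2}h(0)\|^2$. Lions' form of the Lax-Milgram theorem \cite{Lions} provides $f\in L^2V$ such that
\begin{equation}\label{3.8}
\mathcal E(f,h)=\int_0^\infty\la S,h\ra dx+\int_{a>0}a\varphi h(0)\,dv
\end{equation}
for all such $h$. Thus $f$ solves the equation, so $f\in\cW$. The boundary condition follows from \eqref{3.7} by polarization.

(ii) By \eqref{3.7}, $\frac12[\int aH_-^2dv]_0^R+\int_0^R\la\cA H_-,H_-\ra dx\le0$. The bracket is nonnegative; if $R=\infty$ we use $H_-\le|f|$. Hence $H_-=0$.
\end{proof}

By reflection in $x$, both lemmas also hold on a half-line $(-\infty,R)$, where the incoming velocities are $a<0$.

\subsection{Regularity up to the boundary}\label{s3.2}

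\begin{proposition}\label{reg}
Let $S\in B^\alpha V'$, and let $f\in\cW$ solve $a\px f+Af=S$ with $f(0)|_{a>0}=0$. Then $\|f\|_{\cW^\alpha}\le C_1\|S\|_{B^\alpha V'}$, where $C_1$ depends only on $Q$ and $U$.
\end{proposition}

The proof rests on a decay estimate for the incoming flux.

\begin{lemma}\label{flux}
Let $f\in\cW$ satisfy $f(0)|_{a>0}=0$ and $a\px f+Af=0$ on $(0,R)$. Then
\begin{equation}\label{3.9}
\int_{a>0}af(r)^2dv\lesssim\Big(\frac rR\Big)^{1-\frac{4\beta}3}\|f\|_\cW^2,\qquad 0<r\le\frac R2 .
\end{equation}
\end{lemma}

\begin{proof}
\noindent{\it Step 1. A majorant.} Let $H$ solve
\[
a\px H+AH=0\quad\text{on }(-\infty,R),\qquad H(R)|_{a<0}=|f(R)| .
\]
By Lemma \ref{coercive}(i) and \eqref{3.5},
\begin{equation}\label{3.10}
\int_{-\infty}^R|H|_V^2dx+\sup_{x\le R}\int|a|H(x)^2dv\lesssim\|f\|_\cW^2 .
\end{equation}
Lemmas \ref{sign} and \ref{coercive}(ii) give $H\ge0$. Applied to $H\pm f$ on $(0,R)$, they give $|f|\le H$ on $[0,R]$.

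\smallskip
\noindent{\it Step 2. Interior estimate for $H$.} Let $H_\ve$ be a mollification of $H$ in $x$, and $G=\px H_\ve$. Then $a\px G+AG=0$ and $aG=-AH_\ve$. Take $\eta\in C_c^\infty(-R,\frac34R)$ with $\eta=1$ on $[0,\frac R2]$ and $|\eta'|\lesssim1/R$. By \eqref{3.7},
\[
\int\eta^2\la AG,G\ra dx=\int\eta\eta'\la aG,G\ra dx=-\int\eta\eta'\la AH_\ve,G\ra dx .
\]
Hence $\int_0^{R/2}|\px H|_V^2dx\lesssim R^{-2}\|f\|_\cW^2$. With \eqref{3.10}, this gives $|H(x)|_V^2\lesssim R^{-1}\|f\|_\cW^2$ on $[0,\frac R2]$. Now \eqref{2.16} and \eqref{3.10} yield
\begin{equation}\label{3.11}
\int W_rf(x)^2dv\le\int W_rH(x)^2dv\lesssim\Big(\frac Rr\Big)^{\frac{4\beta}3}\frac{\|f\|_\cW^2}R,\qquad 0\le x\le\frac R2 .
\end{equation}

\noindent{\it Step 3.} Test the equation on $(0,r)$ with $(\chi_r)_+^2f$. This is allowed by density, since \eqref{2.6}, \eqref{2.16} and \eqref{3.5} show that $f\mapsto(\chi_r)_+^2f$ is bounded from $\cW$ to $L^2(0,r;V)$. The boundary term at $0$ vanishes, so the second inequality in \eqref{2.6} gives
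\[
\int_{a\ge\ell_r}af(r)^2dv\lesssim\int_0^r\int W_rf^2dvdx .
\]
By \eqref{2.15}, $\int_{0<a<\ell_r}af(r)^2dv\lesssim r\int W_rf(r)^2dv$. We conclude by \eqref{3.11}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Assume $\|S\|_{B^\alpha V'}=1$ and let $N(R)=\|S\|_{L^2(0,R;V')}$. Comparing $S$ on $(R,2R)$ with its translate on $(0,R)$, we get $\sqrt2N(R)\le N(2R)+R^\alpha$. Divide by $\sqrt{2R}$ and iterate. Since $\alpha<\frac12$ and $N\le1$, we find $N(R)\lesssim R^\alpha$.

Fix $r>0$. Let $S_0=S\one_{(0,2r)}$ and $S_j=S\one_{(2^jr,2^{j+1}r)}$ for $j\ge1$. Let $f_j$ be the solution with source $S_j$ and zero in-flow data. Then $f=\sum f_j$ in $\cW$, and $\|f_j\|_\cW\lesssim(2^jr)^\alpha$. We use \eqref{3.5} for $j=0$, and Lemma \ref{flux} with $R=2^jr$ for $j\ge1$. By \eqref{1.8},
\[
\|a_+^{1/2}f(r)\|\lesssim\sum_{j\ge0}2^{-j(\frac12-\frac{2\beta}3)}(2^jr)^\alpha=r^\alpha\sum_{j\ge0}2^{-j\beta/6}\lesssim r^\alpha .
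\]
The function $\Delta_rf$ solves the same equation with source $\Delta_rS$ and in-flow data $f(r)$. Lemma \ref{coercive}(i) gives $\|\Delta_rf\|_\cW\lesssim r^\alpha$.
\end{proof}

\subsection{Uniform estimates}
If $m=1$, the critical value in $U$ is its left endpoint $u_0$. Enlarging $U$ if needed, we assume that $U$ is not a single point.

\begin{lemma}\label{macro}
Let $f\in\cW$ solve $a\px f+\FL f=S$, with $S$ as in Theorem \ref{linear}. Then $\la ae_j,f\ra\equiv0$ for all $j$. For every bounded nondecreasing function $\Omega(x)>0$,
\begin{equation}\label{3.12}
\|\Omega f\|_{L^2V}\lesssim\|\Omega f^\perp\|_{L^2V}+\|(1+x)^m\Omega S\|_{L^2V'},
\end{equation}
with a constant independent of $\Omega$.
\end{lemma}

\begin{proof}
The fluxes $\la ae_j,f\ra$ are constant in $x$ and square integrable, so they vanish. With $\mathsf f_j=\la e_j,f\ra$, this means
\begin{equation}\label{3.13}
\lambda_j\mathsf f_j=-\la ae_j,f^\perp\ra .
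\end{equation}
If $m=0$, all $|\lambda_j|$ are bounded below on $U$, and \eqref{3.12} follows.

Let $m=1$. Put $\lambda=u-u_0\ge0$, $a_0=v_1+u_0$ and $I_0=\{j:\lambda_j=\lambda\}$. For $j\notin I_0$ we still use \eqref{3.13}. For $j\in I_0$ we have $\FP(a_0e_j)=0$, and as in \cite{BCN,OW} we test with $\psi_j=\FL^{-1}(a_0e_j)$. By \eqref{2.1}, $\psi_j$ exists in $V$ with $\FP\psi_j=0$.

To check its decay, use \eqref{2.14} to solve
\[
(w_q\FL w_q^{-1}+M\one_{|v|\le M})g=w_q(a_0e_j+M\one_{|v|\le M}\psi_j),\qquad g\in V .
\]
By \eqref{2.14} with $w=1$, we have $g/w_q=\psi_j$. Thus $w_q\psi_j\in V$, and so $a\psi_j\in V'$.

Let $Z=(\la a\psi_j,f\ra)_{j\in I_0}$ and $\mathsf f=(\mathsf f_j)_{j\in I_0}$. The matrix $\mathsf D_{ij}=\la ae_i,\psi_j\ra=\la\FL\psi_i,\psi_j\ra$, $i,j\in I_0$, is symmetric, positive definite and independent of $u$. Since $\la a_0e_j,f\ra=-\lambda\mathsf f_j$,
\[
Z=\mathsf D\mathsf f+O(|f^\perp|_V),\qquad Z'=\lambda\mathsf f+O(|S|_{V'}).
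\]
Therefore $Z'-\lambda\mathsf D^{-1}Z=O(\lambda|f^\perp|_V+|S|_{V'})$. Also $Z\in H^1(\R_+)$, so $Z\to0$ at infinity. Since $\lambda\ge0$, integration from infinity gives
\[
\Omega(x)|Z(x)|\lesssim\int_x^\infty\Omega(y)\big\{\lambda e^{-c\lambda(y-x)}|f^\perp(y)|_V+|S(y)|_{V'}\big\}dy .
\]
Young's inequality and Hardy's inequality $\|\int_x^\infty h\|_{L^2}\le2\|xh\|_{L^2}$ prove \eqref{3.12}.
\end{proof}

\begin{lemma}\label{apriori}
Under the assumptions of Theorem \ref{linear}, every solution $(f,\phi)\in\cW\times\cN_\sharp$ of \eqref{3.1} satisfies \eqref{3.2}.
\end{lemma}

\begin{proof}
By Lemma \ref{macro}, $\la a\phi,f(0)\ra=0$. Hence, by \eqref{1.4},
\[
\int af(0)^2dv=\int a(f(0)-\phi)^2dv-\la a\phi,\phi\ra\le\int_{a>0}a\varphi^2dv .
\]
As $\la S,f\ra=\la S,f^\perp\ra$, \eqref{3.7} and \eqref{2.1} give $\|f^\perp\|_{L^2V}\lesssim\|\varphi\|_\cB+\|S\|_{L^2V'}$. Then \eqref{3.12} with $\Omega=1$ and the equation bound $\|f\|_\cW$. Finally, $\phi=f(0)-\varphi$ on $\{a>0\}$, and $\|\phi\|\lesssim\|a_+^{1/2}\phi\|$ on the finite-dimensional space $\cN$. So \eqref{3.5} bounds $\phi$.
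\end{proof}

\subsection{Proof of Theorem \ref{linear}}
Uniqueness and \eqref{3.2} follow from Lemma \ref{apriori}. The rest of the proof has five steps.

\smallskip
\noindent{\it Step 1. Existence for $u\notin\{0,\pm c_*\}$.} We use the damping method of \cite{UYY,Golse}, in the symmetric form of \cite{LLS}. The operator
\[
\cA g=\FL g+\sum_{j=1}^5\la ae_j,g\ra\,ae_j
\]
is coercive on $V$, by \eqref{2.1} and because all $\lambda_j\ne0$. For $\phi\in\cN_\sharp$, let $f\in\cW$ solve $a\px f+\cA f=S$ with in-flow data $\varphi+\phi$. The fluxes $y_j=\la ae_j,f\ra$ belong to $L^2(\R_+)$ and satisfy $y_j'+\lambda_jy_j=0$. They vanish if $\lambda_j<0$. So $(f,\phi)$ solves \eqref{3.1} as soon as $y_j(0)=0$ for the $n$ indices with $\lambda_j>0$.

This is a square linear system for $\phi$. When $\varphi=0$ and $S=0$, Lemma \ref{apriori} shows that its only solution is $\phi=0$. Hence it is always solvable.

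\smallskip
\noindent{\it Step 2. Existence for $u=u_0$.} Keep $\varphi$ and $S$ fixed and let $u\downarrow u_0$. By \eqref{3.2}, the solutions $(f_u,\phi_u)$ are bounded in $L^2V\times\cN_\sharp$. Take a weak limit along a sequence. We pass to the limit in \eqref{3.8}, with $\cA=\FL$, for smooth compactly supported $h$ such that $h(0)$ is supported in $\{a_0>0\}$. The limit solves \eqref{3.1} at $u_0$. By uniqueness,
\begin{equation}\label{3.14}
\phi_u\to\phi_{u_0}\quad\text{as }u\downarrow u_0 .
\end{equation}

\noindent{\it Step 3. Velocity weights.} By \eqref{2.14} and Lemma \ref{coercive}, there is $g\in\cW$ with
\[
a\px g+(w_\tau\FL w_\tau^{-1}+M\one_{|v|\le M})g=w_\tau(S+M\one_{|v|\le M}f),\qquad g(0)|_{a>0}=w_\tau(\varphi+\phi).
\]
Both $g/w_\tau$ and $f$ solve in $\cW$ the same problem for the coercive operator $\FL+M\one_{|v|\le M}$. So $g=w_\tau f$, and \eqref{3.3} follows from \eqref{3.2}.

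\smallskip
\noindent{\it Step 4. Regularity.} Let $\mathsf R=\|\varphi\|_\cB+\|S\|_Y$ and $g=w_q\{f-e^{-x}(\varphi+\phi)\}$. Then $g$ has zero in-flow data and $\|g\|_\cW\lesssim\mathsf R$. We use \eqref{2.13} with $\tau=q$, and take $q$ so small that $\|E\|\le\delta$. Here $\delta$ will depend only on $Q$ and $U$.

The set $aC_c^\infty(\R^3)$ is dense in $V'$, because only $0\in V$ annihilates it. As $K$ is compact, we can write it with a finite sum as
\[
K=E'+\sum_i\la a\eta_i,\cdot\ra\,\xi_i,\qquad \|E'\|\le\delta,\quad \eta_i\in C_c^\infty,\quad \xi_i\in V' .
\]
By continuity in $u$, finitely many choices of $(\eta_i,\xi_i)$ cover $U$. The functions $\la a\eta_i,g\ra$ are bounded in $H^1(\R_+)$ by $C\|g\|_\cW$. Consequently
\[
a\px g+Ag=\tilde S-(E+E')g,\qquad \|\tilde S\|_{B^\alpha V'}\lesssim\mathsf R .
\]
Let $\mathcal G$ be the solution operator of $a\px+A$ with zero in-flow data. For small $\delta$, the map $h\mapsto\mathcal G(\tilde S-(E+E')h)$ is a contraction in $\cW$ by Lemma \ref{coercive}, and in $\cW^\alpha$ by Proposition \ref{reg}. Both fixed points equal $g$. Hence $\|w_qf\|_{\cW^\alpha}\lesssim\mathsf R$.

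\smallskip
\noindent{\it Step 5. Space decay.} We now exchange the velocity weight for decay. For $c_0\le q/2$ we claim that
\begin{equation}\label{3.15}
\omega\omega'|a|\le Cc_0\,\omega^2\nu+Cw_q^2\nu .
\end{equation}
If $\kappa\ge1$ this is clear, since $|a|\lesssim\nu$. Let $\kappa<1$. If $\lv^2\le(1+x)^\vartheta$, then
\[
(1+x)^{\vartheta-1}\lv^{1-\kappa}\le(1+x)^{\frac{\vartheta(3-\kappa)}2-1}=1,
\]
which gives the first term. Otherwise $\omega^2\le e^{q\lv^2}$, which gives the second.

Let $\Omega(x)=\omega(\min\{x,d\})$. By \eqref{3.7},
\[
\int_0^\infty\Omega^2\la\FL f,f\ra dx=\frac{\omega(0)^2}2\int af(0)^2dv+\int_0^d\omega\omega'\int af^2dvdx+\int_0^\infty\Omega^2\la S,f^\perp\ra dx .
\]
From \eqref{2.1}, \eqref{3.12}, \eqref{3.15}, \eqref{3.5} and \eqref{3.3} we get
\[
\|\Omega f\|_{L^2V}^2\le Cc_0\|\Omega f\|_{L^2V}^2+C\mathsf R^2,
\]
with $C$ independent of $d$ and $c_0$. We fix $c_0$ small and let $d\to\infty$. This proves \eqref{3.4}. \qed

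\section{Knudsen Layers for the Nonlinear Equation}\label{s4}

For a general source $S$, let $\mathcal S(\varphi,S)$ and $\Theta(\varphi,S)$ be the components $f$ and $\phi$ of the solution of \eqref{3.1} with source $S-\FP S$. These linear maps satisfy \eqref{3.2}--\eqref{3.4}, since $\FP$ is bounded in all the norms involved.

\subsection{Estimates on the nonlinear term}

\begin{lemma}\label{bilinear}
For $f,g\in X$, we have $f\in C([0,\infty);L^2_v)$ and
\begin{gather}
\sup_{x\ge0}\Big\{\|e^{q|v|^2}f(x)\|+\omega(x)^{\frac\beta{12}}\|e^{\frac q4|v|^2}f(x)\|\Big\}\lesssim\|f\|_X,\label{4.1}\\
\|w_qf\|_{L^{1/\beta}V}+\|(1+x)f\|_{L^{1/\beta}V}\lesssim\|f\|_X .\label{4.2}
\end{gather}
Moreover, $\|\Gamma(f,g)\|_Y\lesssim\|f\|_X\|g\|_X$.
\end{lemma}

\begin{proof}
We use two embeddings for vector-valued functions on $\R_+$, see \cite{Simon}. If $0<\sigma<\frac12$, then $B^\sigma\subset L^{k}$ for $\frac12-\sigma<\frac1k\le\frac12$. If $\frac12<\sigma<1$, then $B^\sigma\subset C^{\sigma-1/2}$.

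Assume $\|f\|_X=\|g\|_X=1$ and put $h=e^{q|v|^2}f$, so that $|h|\lesssim\lv^{-1}w_q|f|$. Applying \eqref{3.6} to $\Delta_r(w_qf)$ gives $\|\Delta_r^2h\|_{L^2L^2_v}\lesssim r^{\alpha+\beta}$. Here $\alpha+\beta=\frac12+\frac\beta6<1$. Iterating the identity $2\Delta_r=\Delta_{2r}-\Delta_r^2$, we get $h\in B^{\alpha+\beta}L^2_v$. So $h$ is bounded and $\frac\beta6$-H\"older continuous with values in $L^2_v$.

Averaging over $(x,x+t)$ with $t=1/\omega(x)$, we find
\[
\|\lv^{-1}f(x)\|\lesssim t^{\frac\beta6}+t^{-\frac12}\omega(x)^{-1}\lesssim\omega(x)^{-\frac\beta6}.
\]
Since $\|e^{\frac q4|v|^2}f\|^2\lesssim\|\lv^{-1}f\|\|h\|$, \eqref{4.1} follows.

Next, $\frac12-\alpha<\beta$. So $w_qf\in L^2V\cap L^kV$ for some $k>1/\beta$. Together with $\omega f\in L^2V$, interpolation gives \eqref{4.2}.

Finally, $\Delta_r\Gamma(f,g)=\Gamma(\Delta_rf,g)+\Gamma(f(\cdot+r),\Delta_rg)$. By \eqref{2.8}, H\"older's inequality and \eqref{3.6},
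\begin{equation}\label{4.3}
\|w_q\Delta_r\Gamma(f,g)\|_{L^2V'}\lesssim\|\Delta_rh\|_{L^pL^2_v}\|w_qg\|_{L^{1/\beta}V}+\|h\|_{L^\infty L^2_v}\|w_q\Delta_rg\|_{L^2V}\lesssim r^\alpha .
\end{equation}
The other two parts of the $Y$ norm are bounded by \eqref{2.8}, \eqref{2.2} and \eqref{4.1}, since $1+x\lesssim\omega^{\beta/12}$.
\end{proof}

\subsection{Nonnegativity}

\begin{lemma}\label{pos}
Let $f\in X$ solve \eqref{1.2}, with $\ve=\|f\|_X$ small and $\sm+f_b\ge0$ on $\{a>0\}$. Then $\sm+f\ge0$.
\end{lemma}

\begin{proof}
Let $\mathsf F=\sm+f$ and $h=\mathsf F_-$. Then $a\px\mathsf F=\Gamma(\mathsf F,\mathsf F)$ and
\[
0\le h\le|f|,\qquad \mathsf F_+=\sm+(f+h),\qquad |f+h|\le|f| .
\]
By \eqref{4.1}, $\mathsf N=\|h\|_{L^pL^2_v}$ is finite. We show that $\mathsf N\lesssim\ve\mathsf N$.

\smallskip
\noindent{\it Step 1. Energy estimate for $h$.} We have
\[
-\Gamma(\mathsf F,\mathsf F)=-\Gamma(\mathsf F_+,\mathsf F_+)-\FL h+\Gamma(f+h,h)+\Gamma(h,f).
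\]
Let $w\in\{1,w_0\}$ and apply \eqref{3.7} to $w\mathsf F$ on $(0,d)$. The term $\Gamma(\mathsf F_+,\mathsf F_+)$ can be dropped by Lemma \ref{sign}. So can the boundary term at $0$, because $h(0)=0$ for $a>0$. By \eqref{2.2} and \eqref{2.8},
\begin{equation}\label{4.4}
\int_0^d\la w\FL h,wh\ra dx\le\frac12\int|a|w^2f(d)^2dv+C\int_0^d\big\{\ve|wh|_V+\|h\||wf|_V\big\}|wh|_Vdx .
\end{equation}
Where $h>0$ we have $\sm\le|f|$. Therefore
\[
|\FP h|_V\lesssim\int\lv^2\mu^{\frac14}|f|^{\frac12}h\,dv\lesssim\ve^{\frac12}|h|_V,
\]
and $\la\FL h,h\ra\gtrsim|h|_V^2$. By \eqref{2.14}, also $\la w_0\FL h,w_0h\ra\ge c|w_0h|_V^2-C|h|_V^2$. Add \eqref{4.4} for $w=w_0$ to a large multiple of \eqref{4.4} for $w=1$, absorb, and let $d\to\infty$. With \eqref{4.2} we obtain
\begin{equation}\label{4.5}
\|w_0h\|_{L^2V}\lesssim\|h\|_{L^pL^2_v}\|w_0f\|_{L^{1/\beta}V}\lesssim\ve\mathsf N .
\end{equation}

\noindent{\it Step 2. A majorant for $h$ in $\cW$.} Let
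\[
\cA(x)g=-w_0\Gamma(\mathsf F_+(x),g/w_0)+\lv^{-2}g .
\]
By Proposition \ref{weights}, $\|\cA(x)-A\|\le Cq^s+C_q\ve$. By this and Lemma \ref{sign}, $\cA$ meets all the hypotheses of Lemma \ref{coercive}. Let $H\in\cW$ solve
\[
a\px H+\cA H=w_0\Gamma(h,\mathsf F)+\lv^{-2}w_0h,\qquad H(0)|_{a>0}=0 .
\]
Since $\|h\|\lesssim|w_0h|_V$, we deduce from \eqref{2.8}, \eqref{4.2} and \eqref{4.5} that
\[
\|H\|_\cW\lesssim\|w_0h\|_{L^2V}+\ve\mathsf N\lesssim\ve\mathsf N .
\]
On the other hand,
\[
(a\px+\cA)(w_0\mathsf F+H)=\lv^{-2}w_0\mathsf F_+\ge0,
\]
and the in-flow data of $w_0\mathsf F+H$ are nonnegative. Lemma \ref{coercive}(ii) gives $w_0\mathsf F+H\ge0$, so $w_0h\le|H|$. By \eqref{3.6}, $\mathsf N\lesssim\|H\|_\cW\lesssim\ve\mathsf N$. Hence $h=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent{\it Step 1. Existence.} By \eqref{3.4} and Lemma \ref{bilinear}, the map
\[
f\mapsto\mathcal S(\varphi,\Gamma(f,f))
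\]
is a contraction on a small ball of $X$ when $\|\varphi\|_\cB<\ve_0$. Its fixed point satisfies $\|f\|_X\lesssim\|\varphi\|_\cB$. It depends analytically on $\varphi$, because the map is a continuous polynomial in $(\varphi,f)$. Define
\begin{equation}\label{4.6}
\Psi_u(\varphi)=\Theta(\varphi,\Gamma(f,f))=\Theta(\varphi,0)+O(\|\varphi\|_\cB^2).
\end{equation}
The maps $\Psi_u$ are Lipschitz, uniformly in $u\in U$. Since $\FP\Gamma(f,f)=0$, $f$ solves \eqref{1.2} with $f_b=\varphi+\Psi_u(\varphi)$. Estimate \eqref{1.5} follows from \eqref{3.2} and \eqref{4.1}, and it implies \eqref{1.6} if $\ve_0$ is small compared with $\ve_1$. This proves (i). Part (iii) is Lemma \ref{pos}.

\smallskip
\noindent{\it Step 2. A solution $\tilde f$ as in {\rm(ii)} belongs to $\cW$.} Apply \eqref{3.7} on $(0,d)$ to $\zeta_R\tilde f$ and let $R\to\infty$. By \eqref{2.2},
\[
\int_0^d\la\FL\tilde f,\tilde f\ra dx\le\frac12\int_{a>0}af_b^2dv+\frac12\int|a|\tilde f(d)^2dv+C\ve_1\int_0^d|\tilde f|_V^2dx .
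\]
The fluxes $\la ae_j,\tilde f\ra$ are constant and tend to zero, so \eqref{3.13} holds for $\tilde f$. If $m=0$, it gives $|\FP\tilde f|_V\lesssim|\tilde f^\perp|_V$. If $m=1$, then $\FP\tilde f\in L^2V$ by \eqref{1.6}. In both cases we take $\ve_1$ small and let $d\to\infty$ to get $\tilde f\in L^2V$. The equation then gives $\tilde f\in\cW$.

\smallskip
\noindent{\it Step 3. Uniqueness.} Let $h=\tilde f-f\in\cW\cap L^\infty L^2_v$. Its in-flow data $\tilde\phi-\Psi_u(\varphi)$ lie in $\cN_\sharp$. By Theorem \ref{linear},
\[
h=\mathcal S(0,\Gamma(\tilde f,h))+\mathcal S(0,\Gamma(h,f)).
\]
By \eqref{2.2}, \eqref{2.8}, \eqref{3.2} and \eqref{3.3}, the map $g\mapsto\mathcal S(0,\Gamma(\tilde f,g))$ has norm $O(\ve_1)$ on both $\cW$ and $w_0^{-1}\cW$. The last term belongs to $w_0^{-1}\cW$, since $h\in L^\infty L^2_v$ and $f\in X$. Hence $w_0h\in\cW$. By \eqref{4.2} and \eqref{3.6},
\[
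\|w_0h\|_\cW\lesssim\|h\|_{L^pL^2_v}\big\{\|w_0f\|_{L^{1/\beta}V}+\|(1+x)f\|_{L^{1/\beta}V}\big\}\lesssim\ve_0\|w_0h\|_\cW .
\]
Thus $h=0$, and so $\tilde\phi=\Psi_u(\varphi)$. This proves (ii).

\smallskip
\noindent{\it Step 4. The manifold.} Parts (i) and (ii), with $\tilde\phi=0$, show that solvability is equivalent to $\Psi_u(f_b)=0$. They also give
\begin{equation}\label{4.7}
\Psi_u(\varphi+\phi)=\Psi_u(\varphi)-\phi,\qquad\phi\in\cN_\sharp,
\end{equation}
whenever both sides are defined. So $\Psi_u$ is a submersion onto the $n$-dimensional space $\cN_\sharp$. Its zero set contains $0$ and is an analytic submanifold of codimension $n$. \qed

\subsection{Proof of Theorem \ref{evap}}
We apply Theorem \ref{main} with $U=[0,1]$. Let $\mathsf p=(\rho_w-1,b_w,T_w-1)\in\R^4$. The map
\[
\Lambda\mathsf p=\big\{(\rho_w-1)+b_w\cdot v_\parallel+\tfrac12(T_w-1)(|v|^2-3)\big\}\sm
\]
is an isomorphism from $\R^4$ onto $\cN_\sharp$. The data $f_b$ given by \eqref{1.7} depend smoothly on $(u,\mathsf p)$ near $0$, with values in $\cB$. They have the form
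\[
f_b=\Lambda\mathsf p+\varphi(u,\mathsf p),\qquad \varphi=-uv_1\sm+O(u^2+|\mathsf p|^2),\qquad \partial_{\mathsf p}\varphi=O(u+|\mathsf p|).
\]
By \eqref{4.7}, the solvability condition $\Psi_u(f_b)=0$ reads
\[
\mathsf p=\Lambda^{-1}\Psi_u(\varphi(u,\mathsf p)).
\]
The maps $\Psi_u$ are uniformly Lipschitz on a ball independent of $u$. So the right-hand side is a contraction of $\{|\mathsf p|\le\ve_*\}$ for $0\le u\le u_*$, if first $\ve_*$ and then $u_*$ are chosen small. Its unique fixed point is $O(u)$.

The problem is invariant under $v_\parallel\mapsto-v_\parallel$, so uniqueness forces $b_w=0$. Uniqueness, nonnegativity and decay of the solution come from Theorem \ref{main}. Finally, \eqref{4.6} and \eqref{3.14} give
\[
\Lambda\mathsf p=u\,\Theta(-v_1\sm,0)\big|_{u=0}+o(u),
\]
which is the stated expansion. The pair $(k_1,k_2)$ is unique by Theorem \ref{linear}. \qed

\end{document}
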